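# Global solutions of the 2D constrained Navier–Stokes equations with no-slip boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak, Dhariwal and Mariani proved global well-posedness of the energy-constrained Navier–Stokes equations on the torus and the plane, and left the case of a bounded domain open. We treat every smooth bounded planar domain with the no-slip condition. Outside a single set of initial data, which is meagre, null and of infinite codimension, the solution is global for every viscosity. Above a threshold viscosity depending only on the domain, every solution is global. The first result rests on a logarithmic convexity inequality for ensembles of solutions, formulated through Gaussian estimation theory. The second rests on a new bound for the enstrophy produced at the wall.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded connected domain with smooth boundary. Let $H$ be the $L^2$ closure of the compactly supported smooth divergence-free fields, and let $V=H\cap H^1_0$. Write $|\cdot|_p$ for the $L^p$ norm, $|w|=|w|_2$ and $\|w\|=|\nabla w|$. For values at a point, $|\cdot|$ is the Euclidean norm. Let $A$ be the Stokes operator, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and orthonormal eigenfunctions $e_j$. Let $B(u,w)$ be the projection of $u\cdot\nabla w$ onto $H$.

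The constrained Navier–Stokes equation is
$$
\dot u+\nu Au+B(u,u)=\nu\|u\|^2u,\qquad u(0)\in V,\quad |u(0)|=1. \tag{1.1}
$$
It conserves energy. It was introduced in [BDM], following the model of Caglioti, Pulvirenti and Rousset [CPR] for coherent structures in planar flow. Solutions are strong: continuous in $V$ and locally square integrable in $D(A)$.

**Previous results.** The paper [BDM] proves global well-posedness on $\mathbb T^2$ and $\mathbb R^2$, using the identity $(B(u,u),Au)=0$. This identity fails at a no-slip wall, and the authors obtain only local existence in bounded domains. The later stochastic and controlled theories [BD, S, M] are on the torus, and the obstruction is recalled in the recent paper [LSSS]. I know of no earlier global result in a general no-slip domain, even for large $\nu$.

The problem is critical. The conserved norm is scale invariant, and the multiplier $\nu\|u\|^2$ cancels the dissipation at the frequency of the solution. For every $\nu$, the usual estimates give only $\frac d{dt}\|u\|^2\le C\|u\|^4$.

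**New results.** Let $\mathcal B$ be the set of $a\in V\setminus\{0\}$ such that, for at least one $\nu>0$, the solution with $u(0)=a/|a|$ has finite lifespan.

**Theorem A (all viscosities).**

1. *The set $\mathcal B$ is a countable union of closed nowhere dense subsets of $V$. Consequently, the data that give global solutions for every $\nu>0$ form a dense $G_\delta$ subset of $\{u\in V:|u|=1\}$.*
2. *Let $a=\sum_j g_je_j$ converge almost surely in $V$, where the $g_j$ are independent and have densities bounded by $e^{c_0j}$ for some $c_0>0$. Then $\mathbb P(a\in\mathcal B)=0$.*
3. *Let $\Sigma\subset V$ be compact with finite upper box dimension. Then $\mathcal B-\Sigma$ is also a countable union of closed nowhere dense sets, and is null for the laws in (2).*

Part (2) covers, for example, centred Gaussian coefficients with standard deviation $j^{-s}$, $s>1$, or $e^{-j}$. Part (3) is what we mean by infinite codimension: an arbitrarily small translation moves an entire finite-dimensional family of data off $\mathcal B$.

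**Theorem B (all data).** *There is a constant $C_\Omega$ such that every $u\in D(A)$ with $|u|=1$ satisfies*
$$
|(B(u,u),Au)|\le C_\Omega\,|f|\,\big(|f|+\|u\|\big),\qquad f=Au-\|u\|^2u. \tag{1.2}
$$
*If $\nu\ge2C_\Omega$, every solution of (1.1) is global, and $\|u(t)\|^2\le e^{C_\Omega^2t/\nu}\|u(0)\|^2$.*

We do not decide whether exceptional data exist at small viscosity.

**Method.** Blow-up for (1.1) is equivalent to finite-time extinction for a homogeneous equation, (2.3) below. Classical logarithmic convexity [AN, BT] follows the Dirichlet quotient of one solution, or of one difference of solutions, and does not close here.

We follow instead about $e^{\eta\mu^2}$ solutions whose differences have Dirichlet quotient less than $\mu$. We choose one at random, observe it through Gaussian noise, and form a Dirichlet quotient from the posterior covariance. This quantity is initially of size $\eta\mu^3$, and extinction would reduce it to almost zero. The nonlinearity enters its evolution mainly through Hilbert–Schmidt norms, which are too small to cause such a loss in a short time (Section 4). Analyticity in time reduces Theorem A to this short-time statement (Sections 3 and 5). Section 6, which proves Theorem B, is independent.

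## 2. Preliminaries

We use the standard inequalities (see [CF])
$$
|w|_4^2\le C|w|\|w\|,\qquad |w|_\infty^2\le C|w||Aw|,\qquad |\nabla w|_\infty^2\le C\|w\||A^{3/2}w|,\qquad \lambda_N\le CN. \tag{2.1}
$$
Applied on spectral subspaces, they give
$$
\sum_{\lambda_j\le\mu}|e_j(x)|^2\le C\mu,\qquad \sum_{\lambda_j\le\mu}|\nabla e_j(x)|^2\le C\mu^2. \tag{2.2}
$$

In Sections 2–5 we rescale time and put $R=1/\nu$, so that
$$\dot u+Au=\|u\|^2u-RB(u,u).$$
Let $T(a,R)$ be the lifespan for the datum $a/|a|$.

The right side is a continuous polynomial map $V\to D(A^{-1/4})$. On $|\arg z|\le\pi/4$, the operator $e^{-zA}:D(A^{-1/4})\to V$ has norm at most $C|z|^{-3/4}$. The usual contraction argument therefore works in a complex sector whose radius depends only on bounds for $\|u(0)\|$ and $R$. It gives the following standard facts (compare [BDM, FT]).

* Solutions depend continuously on $(a,R)$, and $T$ is lower semicontinuous. If $T<\infty$, then $\|u(t)\|\to\infty$ as $t\uparrow T$.
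* Suppose $\|u\|^2\le M$ on $[0,t_0]$, $R\le n$ and $\tau>0$. Then $u$ extends holomorphically, with values in the complexification of $D(A)$, to a neighbourhood of $[\tau,t_0]+i[-\delta,\delta]$. Both $\delta$ and the bound in $D(A)$ depend only on $\Omega,M,n,\tau$.

The bound in $D(A)$ follows from the bound in $V$, Cauchy's estimate and the equation.

Put $\Lambda(w)=\|w\|^2/|w|^2$. The function $v=|a|\exp(-\int_0^t\|u\|^2)\,u$ solves
$$
\dot v+Av+F=0,\qquad F=R\,\frac{B(v,v)}{|v|},\qquad v(0)=a. \tag{2.3}
$$
Positive multiples of solutions are solutions. With $\Lambda=\Lambda(v)=\|u\|^2$ and $s=-\log|v|$, we have $\dot s=\Lambda$.

Test the equation for $u$ with $Au$, and use $|B(u,u)|\le C|Au|^{1/2}\Lambda^{1/2}$. For $R\le n$ this gives a constant $C_1=C_1(n,\Omega)\ge1$ with
$$
\dot\Lambda+|Au|^2\le C_1\Lambda^2. \tag{2.4}
$$
In particular,
$$
\frac d{dt}\frac1\Lambda\ge-C_1,\qquad \frac d{dt}\log\Lambda+\frac{|Au|^2}{\Lambda}\le C_1\dot s. \tag{2.5}
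$$
Thus blow-up forces $|v|\to0$ in finite time.

## 3. Differences of solutions before the singular time

Let $\mathcal D_n(t_0,M)$ be the set of pairs $(a,R)$ such that
$$
\|a\|\le n,\quad |a|\ge\tfrac1n,\quad \tfrac1n\le R\le n,\quad T(a,R)>t_0,\quad \sup_{[0,t_0]}\Lambda(v)\le M.
$$
This set is closed. In the next lemma it is essential that $K_n$ does not depend on $M$.

**Lemma 3.1.** *For every $n$ there is $K_n\ge1$ such that the following holds for all $t_0,M$ and all $\lambda\ge\lambda_*(n,t_0,M)$. Let $(a^1,R^1),(a^2,R^2)\in\mathcal D_n(t_0,M)$ satisfy $a^1\ne a^2$ and*
$$\Lambda(a^1-a^2)\le\lambda,\qquad |R^1-R^2|\le e^{-\lambda^{5/4}}|a^1-a^2|.$$
*Then $w=v^1-v^2$ satisfies*
$$\Lambda(w(t_0))\le K_n\lambda,\qquad |w(t_0)|\ge e^{-K_n(1+t_0)\lambda}|w(0)|.$$

*Proof.* Constants in $O(\cdot)$ may depend on $n,t_0,M$. Let $q^i$ be the holomorphic extension of $|v^i|$. Then
$$q^1-q^2=\frac1{q^1+q^2}\int_\Omega(v^1+v^2)\cdot w.$$
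It follows that $\dot w+Aw=f$, where
$$
|f|\le\tfrac12K\big(\|w\|+|R^1-R^2|\big),\qquad K=C(1+|Av^1|+|Av^2|).
$$
Here $C$ depends on $n$, upper bounds for $\|v^i\|$, and positive lower bounds for $\operatorname{Re}q^i$.

Suppose that $\|w\|\ge|R^1-R^2|$, so that $|f|\le K\|w\|$. Write $\Lambda=\Lambda(w)$, and let $\partial_r$ be the derivative in the complex time direction $e^{i\phi}$. With Hermitian norms,
$$
\big|\partial_r\log|w|+\Lambda\cos\phi\big|\le K\sqrt\Lambda. \tag{3.1}
$$
If $|\phi|\le\pi/3$, we also have
$$
\partial_r\Lambda\le\frac{-2\cos\phi\,|Aw-\Lambda w|^2+2|f||Aw-\Lambda w|}{|w|^2}\le K^2\Lambda. \tag{3.2}
$$
Consider a polygonal path from $0$ with such directions, bounded length and $\int K^2=O(1)$. Along it, $\Lambda=O(\lambda)$ and $|w|\ge e^{-O(\lambda)}|w(0)|$. By continuity, the assumption $\|w\|\ge|R^1-R^2|$ persists along the path when $\lambda$ is large.

Let $\tau=1/(2C_1n^4)$. On $[0,\tau]$, (2.4) bounds $\Lambda(v^i)$, $1/q^i$ and $\int|Av^i|^2$ in terms of $n$. Hence $\Lambda\le K_n'\lambda$ there, with $K_n'\ge1$ depending only on $n$ and $\Omega$.

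If $t_0>\tau$, choose $\delta\le\tau/4$ so that $K$ is bounded on $[\tau/4,t_0]+i[-\delta,\delta]$. Decrease $\delta$ until $\exp(2\delta\sup K^2)\le2$. For $t\in[\tau,t_0]$, consider the rectangle $[\tau/2,t-\delta]+i[-\delta,\delta]$. Each point $z$ in it is reached by following the real axis to $\operatorname{Re}z-\delta$ and then a straight segment. So $w\neq0$ and $\Lambda=O(\lambda)$ on the rectangle.

The function $\log|w|$ is subharmonic, so its gradient has nonnegative outward flux. By (3.1),
$$
\int_{-\delta}^{\delta}\Lambda(t-\delta+iy)\,dy\le\int_{-\delta}^{\delta}\Lambda(\tau/2+iy)\,dy+O(\sqrt\lambda).
$$
By (3.2), $\Lambda(\tau/2+iy)\le2K_n'\lambda$ and $\Lambda(t)\le2\Lambda(t-\delta+iy)$. Therefore
$$\Lambda(t)\le4K_n'\lambda+O(\sqrt\lambda)\le5K_n'\lambda.$$
Take $K_n=5K_n'$ and integrate (3.1) on $[0,t_0]$. ∎

## 4. Few solutions can vanish in a short time

**Proposition 4.1.** *For $n,L\ge1$ and $\eta\in(0,1]$ there is $\varepsilon\in(0,1]$ such that the following holds for all sufficiently large $\mu$. Let $X$ be a family of solutions of (2.3), each with its own $R\in[1/n,n]$. Assume that:*

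* *every member has $|v(0)|\le1$, $\Lambda(v(0))\le\mu$ and lifespan at most $\varepsilon$;*
* *the difference $d$ of the initial data of any two distinct members has $|d|\ge e^{-L\mu}$ and $\Lambda(d)\le\mu/2$.*

*Then $\#X\le e^{\eta\mu^2}$.*

In this section constants $C$ depend only on $\Omega,n,L$. Put $\Gamma=e^{2(L+1)\mu}$.

Suppose $\#X>e^{\eta\mu^2}$. Discarding members, we may assume $\log\#X\le2\mu^2$. At most one member has $|v(0)|<\frac12e^{-L\mu}$, and we discard it too.

### 4.1. Synchronisation

**Lemma 4.2.** *After passing to a subfamily with $\log\#X\ge\eta\mu^2/2$, there are a time $t_*\le\varepsilon$ and a step function $\ell$ on $[0,t_*]$ such that every member exists on $[0,t_*]$ and satisfies*
$$
|v(t_*)|\le e^{-(L+2)\mu},\qquad \max(\mu,\Lambda(v))\le\ell\le e^{C\mu},\qquad \int_0^{t_*}\Big(\ell+\frac{|Au|^2}{\ell}\Big)dt\le C\mu.
$$
*Moreover, any two members satisfy $\big|\log(|v^1|/|v^2|)\big|\le1/\mu$ on $[0,t_*]$, and $|\log(R^1/R^2)|\le1/\Gamma$.*

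*Proof.* Fix a member and start from $\tau_0=0$. Let $\ell_k$ be the integer power of $2$ with $\ell_k/2<\Lambda(\tau_k)\le\ell_k$, and put $\tau_{k+1}=\tau_k+(2C_1\ell_k)^{-1}$. By (2.5), the solution exists throughout this step with $\Lambda\le2\ell_k$. So $s$ increases by at most $1$. Stop at the first $\tau_k$ with $s(\tau_k)\ge(L+2)\mu$, and call it $t_*$.

On each step, either $\Lambda\ge\Lambda(\tau_k)/4$ throughout, in which case $s$ increases by at least $1/(16C_1)$, or (2.5) gives $\Lambda(\tau_{k+1})\le\Lambda(\tau_k)/2$. In both cases $(C_1+1)s-\log\Lambda$ increases by a fixed positive amount. This quantity starts above $-\log\mu$ and stays below $C\mu$. Hence there are at most $C\mu$ steps.

Integrating (2.5) gives $\lambda_1\le\Lambda\le e^{C\mu}$ and $\int_0^{t_*}|Au|^2/\Lambda\le C\mu$. Thus $\ell=2\ell_k+\mu$ on the $k$th step has the stated properties. There are at most $e^{C\mu\log\mu}$ possible sequences $(\ell_k)$.

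Now rescale one step to $[0,1]$. Then $0\le s\le C\mu$, $0\le\dot s\le1$ and $\ddot s\le1$. So $\dot s$ has total variation at most $3$. Divide $[0,1]$ into at most $C\sqrt\mu$ intervals on which both the length and the oscillation of $\dot s$ are at most $\frac12\mu^{-1/2}$.

Record each left endpoint, and the values of $s$ and $\dot s$ there, to precision $\mu^{-2}$. Two functions with the same record differ by at most $\frac1{2\mu}+C\mu^{-2}\le\frac1\mu$. There are at most $e^{C\sqrt\mu\log\mu}$ records per step.

Finally, record $\log R$ to precision $1/\Gamma$. Altogether we have at most $\exp(C\mu^{3/2}\log\mu)$ classes. Keep the largest. ∎

From now on, replace each $v$ by $e^{\mu t}v$. Let $R$ and $\rho(t)$ be the parameter and the $H$ norm of one fixed member. For a member with parameter $R_v$, put $q=|v|R/R_v$. Then
$$
\dot v=(\mu-A)v-F,\qquad (F,\varphi)=-R\,(v\otimes v/q,\nabla\varphi)\quad(\varphi\in V), \tag{4.1}
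$$
where $(y\otimes z,\nabla\varphi)=\int z\cdot(y\cdot\nabla\varphi)$. Also
$$
\rho\le e^\mu,\qquad |q-\rho|\le3\rho/\mu,\qquad \big|q-|v|\big|\le2\Gamma^{-1/2},\qquad \tfrac12\rho\le|v|\le2\rho. \tag{4.2}
$$
Choose a member uniformly at random, and put $D(t)=\ell+\mathbb E|Au|^2/\ell$. Then
$$\int_0^{t_*}D\,dt\le C\mu. \tag{4.3}$$

### 4.2. Gaussian observations

Fix $t$ and write $v_j=(v(t),e_j)$. Call $j$ *low* if $\lambda_j\le2\mu$ and *high* otherwise. Let $P$ be the projection onto the low modes, and let $Q=1-P$.

Take independent Brownian motions $W_j$, independent of the chosen member, and set
$$Y_j(\gamma)=\gamma v_j+W_j(\gamma).$$
Let $\mathcal F_{\alpha,\beta}$ be generated by the low $Y_j$ on $[0,\alpha]$ and the high $Y_j$ on $[0,\beta]$. Write $\operatorname{Cov}_{\alpha,\beta}$ for conditional covariance given $\mathcal F_{\alpha,\beta}$. For a Hilbert-valued random variable $f$, put
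$$\operatorname{mmse}_{\alpha,\beta}(f)=\mathbb E\big|f-\mathbb E[f\mid\mathcal F_{\alpha,\beta}]\big|^2.$$
This is the least mean square error of any $\mathcal F_{\alpha,\beta}$-measurable estimator, and it is nonincreasing in both parameters. A single subscript $\beta$ means $(\beta,\beta)$.

For members $a,a'\in X$, define
$$\mathsf k(a,a')=\alpha(Pv^a,Pv^{a'})+\beta(Qv^a,Qv^{a'}).$$
For fixed real functions $f,g$ on $X$, the number $\mathbb E\operatorname{Cov}(f,g)$ depends on $t,\alpha,\beta$ only through $\mathsf k$. Along a $C^1$ path of such kernels,
$$
\frac d{d\tau}\mathbb E\operatorname{Cov}(f,g)=-\mathbb E\sum_{a,a'}p_ap_{a'}\,\frac{d\mathsf k(a,a')}{d\tau}\,f^\circ_a\,g^\circ_{a'}. \tag{4.4}
$$
Here $p$ is the posterior law, and $f^\circ$ is $f$ minus its posterior mean. Formulas of this kind are standard in Gaussian estimation and stochastic localisation [PP, E]. We include a proof, valid for any prior $p^0$.

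Relative to the law of pure noise, the unnormalised posterior weights are $z_a=p_a^0\exp(h_a-\mathsf k(a,a)/2)$, where $h$ is centred Gaussian with covariance $\mathsf k$. The expected product of the posterior means of $f$ and $g$ equals the pure-noise expectation of
$$\Psi(z)=\frac{(\sum f_az_a)(\sum g_az_a)}{\sum z_a}.$$
By Gaussian interpolation, its derivative is the pure-noise expectation of $\frac12\sum\frac{d\mathsf k(a,a')}{d\tau}z_az_{a'}\partial_a\partial_{a'}\Psi$. Since
$$\partial_a\partial_{a'}\Psi=\frac{f_a^\circ g_{a'}^\circ+f_{a'}^\circ g_a^\circ}{\sum z},$$
we obtain (4.4).

In particular, for Hilbert-valued $f$,
$$
-\partial_\alpha\operatorname{mmse}_{\alpha,\beta}(f)=\sum_{j\text{ low}}\mathbb E|\operatorname{Cov}_{\alpha,\beta}(f,v_j)|^2, \tag{4.5}
$$
and similarly for $\partial_\beta$ with the high modes. We also use the I-MMSE identity [GSV]:
$$
\int_0^\Gamma\operatorname{mmse}_\beta(v)\,d\beta=2I\le2\log\#X, \tag{4.6}
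$$
where $I$ is the mutual information between the chosen member and $\mathcal F_\Gamma$.

### 4.3. Estimating the nonlinearity from the observations

For $0<\beta\le\Gamma$, define
$$
m=\mathbb E[v\mid\mathcal F_{\beta/2}],\qquad \hat q=\mathbb E[q\mid\mathcal F_{\beta/2}],\qquad b=m/\hat q,\qquad w=v-m.
$$
Then $b\in V$, $|b|\le C$ and $\|b\|^2\le C\ell$. We have the identity
$$
\frac{v\otimes v}q=b\otimes v+v\otimes b-\hat q\,b\otimes b+U_1+U_2, \tag{4.7}
$$
where
$$U_1=\frac{w\otimes w}{\hat q},\qquad U_2=\Big(\frac1q-\frac1{\hat q}\Big)v\otimes v.$$

Let $P_1$ project onto the modes $\lambda_j\le\kappa\ell$. By (2.1), we can fix a constant $\kappa\ge2$ such that
$$
R\,\big|\big((1-P_1)y\big)\otimes b\big|\le\tfrac18\|y\|\qquad(y\in V). \tag{4.8}
$$
Set
$$\mathcal E_\beta=b\otimes Pv+(P_1v)\otimes b+U_1+U_2.$$

**Lemma 4.3.** *For $0<t\le t_*$,*
$$
\int_0^\Gamma\operatorname{mmse}_\beta(\mathcal E_\beta)\,d\beta\le C\mu D,\qquad
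\int_0^\Gamma\operatorname{mmse}_\beta(PF)\,d\beta\le C\mu^3+C\mu D\log\mu.
$$

*Proof.* By (4.6),
$$\int_0^\Gamma\mathbb E|w|^2\,d\beta\le C\mu^2. \tag{4.9}$$

*Step 1: linear terms.* The variables $\frac2\beta(Y_j(\beta)-Y_j(\beta/2))$ equal $v_j$ plus independent centred Gaussians of variance $2/\beta$. These noises are independent of the chosen member and of $\mathcal F_{\beta/2}$.

Let $T_\beta$ be an $\mathcal F_{\beta/2}$-measurable operator whose squared Hilbert–Schmidt norm is at most a constant $\sigma$. Applying it to these observations, or using the estimator $0$, gives $\operatorname{mmse}_\beta(T_\beta v)\le C\sigma\min(\rho^2,1/\beta)$. Since $\int_0^\Gamma\min(\rho^2,1/\beta)\,d\beta\le C\mu$,
$$\int_0^\Gamma\operatorname{mmse}_\beta(T_\beta v)\,d\beta\le C\mu\sigma. \tag{4.10}$$

*Step 2: the norm.* Let $\zeta=m/|m|$, or $\zeta=e_1$ if $m=0$. Then
$$0\le|v|-(\zeta,v)=\tfrac12|v|\,\Big|\frac v{|v|}-\zeta\Big|^2\le\frac{2|w|^2}{|v|}.$$
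As in Step 1, we observe $(\zeta,v)$ with a Gaussian error $\xi$ of variance $2/\beta$. Project this observation onto the interval $[\rho-3\rho/\mu,\rho+3\rho/\mu]$, which contains $q$. By (4.2), the resulting estimator of $q$ has squared error at most
$$
C\Big[\min(\rho^2,\xi^2)+\min\Big(\frac{\rho^2}{\mu^2},\frac{|w|^4}{\rho^2}\Big)+\frac1\Gamma\Big].
$$
The middle term is at most $|w|^2/\mu$. So (4.9) gives $\int_0^\Gamma\operatorname{mmse}_\beta(q)\,d\beta\le C\mu$, and hence
$$\int_0^\Gamma\mathbb E|q-\hat q|^2\,d\beta\le C\mu. \tag{4.11}$$

*Step 3: the quadratic remainder.* We claim that
$$\int_0^\Gamma\mathbb E|w|_4^4\,d\beta\le C\rho^2D\log\ell. \tag{4.12}$$
For $\beta\le\rho^{-2}$, use $|w|_4^4\le C\rho^4\ell$.

For the remaining range, let $\Delta_k$ project onto the eigenvalues in $(2^{k-1},2^k]$ for $k\ge2$, and onto those in $(0,2]$ for $k=1$. Let $v^*$ be a conditionally independent copy of $v$ given $\mathcal F_{\beta/2}$. Fix $x$ and put $z=\Delta_k(v-v^*)(x)$. By Jensen's inequality, $\mathbb E|\Delta_kw(x)|^4\le\mathbb E|z|^4$.

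The observed vector $\frac2\beta\sum_jY_j(\beta/2)\Delta_ke_j(x)$ differs from $\Delta_kv(x)$ by a centred Gaussian. By (2.2), its second moment is at most $C2^k/\beta$. The same holds for $v^*$, which has the same joint law with the observations as $v$. Thus $z$ is a difference of two such Gaussians. With $r^2=C_2k2^k/\beta$ and $C_2$ large, it follows that
$$\mathbb E\big[|z|^4\mathbf 1_{|z|>r}\big]\le C2^{-k}\beta^{-2}.$$

When $|z|\le r$, we have $|z|\le\min(|\Delta_kv(x)|,r)+\min(|\Delta_kv^*(x)|,r)$. Moreover, for real $y$,
$$\int_0^\infty\min(y^4,r^4)\,d\beta=2C_2k2^ky^2.$$
Integrating in $x$ and $\beta$ gives
$$
\int_{\rho^{-2}}^\infty\mathbb E|\Delta_kw|_4^4\,d\beta\le Ck2^k\,\mathbb E|\Delta_kv|^2+C2^{-k}\rho^2.
$$
Now $\mathbb E|\Delta_kv|^2\le C\rho^2\min(1,4^{-k}\ell D)$. Take fourth roots and sum over $k$, splitting at $2^k=\ell$. Minkowski's inequality yields (4.12).

*Step 4: assembly.* By (2.2), the operator $y\mapsto b\otimes Py+(P_1y)\otimes b$ has squared Hilbert–Schmidt norm at most $C\ell$. Also
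$$|U_1|^2\le C\rho^{-2}|w|_4^4,\qquad |U_2|^2\le C\ell|q-\hat q|^2.$$
Since $\ell\le D$ and $\log\ell\le C\mu$, the first assertion follows from (4.10)–(4.12).

For a tensor field $U$, put $\mathcal PU=((U,\nabla e_i))_{i\text{ low}}$. Bessel's inequality and (2.2) give
$$|\mathcal PU|^2\le C\min\big(\mu|U|^2,\ \mu^2|U|_1^2\big).$$
The coordinate vector of $PF$ is $-R\,\mathcal P(v\otimes v/q)$. We insert (4.7) and bound each contribution to $\int_0^\Gamma\operatorname{mmse}_\beta(PF)\,d\beta$.

* The term $\hat q\,b\otimes b$ is observed and contributes nothing.
* The operator $y\mapsto\mathcal P(b\otimes y+y\otimes b)$ has squared Hilbert–Schmidt norm at most $4\sum_{i\text{ low}}\int|b|^2|\nabla e_i|^2\le C\mu^2$. It contributes at most $C\mu^3$, by (4.10).
* Since $|U_2|_1\le C|q-\hat q|$, the term $U_2$ contributes at most $C\mu^3$, by (4.11).
* Since $|U_1|_1\le C|w|$, the term $U_1$ contributes at most $C\min(\mu D\log\ell,\mu^4)$, by (4.12) and (4.9).

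If $\ell\le\mu^3$, the last minimum is at most $3\mu D\log\mu$. Otherwise it is at most $\mu^4\le\mu D$. ∎

### 4.4. A Dirichlet quotient for the ensemble

Put $\pi_j=(\mu-\lambda_j)_+$. For $\theta\in(0,1]$, observe with parameters $(\alpha,\beta)=(\gamma,\theta\gamma)$, write $\mathsf C_{ij}=\operatorname{Cov}(v_i,v_j)$, and define
$$
\mathcal M_\theta(t)=\int_0^\Gamma\sum_i\pi_i\,\mathbb E\,\mathsf C_{ii}\,d\gamma.
$$
For orientation, take two solutions with difference $d$, $\theta=1$ and $\Gamma=\infty$. Then this is $2\log2\cdot((\mu-A)_+d,d)/|d|^2$, a truncated Dirichlet quotient.

**Lemma 4.4.** *For $0<t<t_*$,*
$$
\dot{\mathcal M}_\theta\ge-\int_0^\Gamma\operatorname{mmse}_{\gamma,\theta\gamma}(PF)\,d\gamma
-4R^2\mu\int_0^\Gamma\theta\gamma\sum_{j\text{ low}}\mathbb E\big|\operatorname{Cov}_{\gamma,\theta\gamma}(\mathcal E_{\theta\gamma},v_j)\big|^2d\gamma.
$$

*Proof.* Let $\theta_j=1$ for low $j$ and $\theta_j=\theta$ for high $j$. Put $G_{ij}=\operatorname{Cov}(\dot v_i,v_j)$ and $\Phi_{ij}=\operatorname{Cov}(F_i,v_j)$. All sums below converge absolutely, because $X$ is finite, $v\in D(A)$, and only finitely many $\pi_i$ are nonzero.

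By (4.4),
$$
\partial_t\mathbb E\,\mathsf C_{ii}=2\mathbb EG_{ii}-2\gamma\sum_j\theta_j\mathbb E[G_{ji}\mathsf C_{ij}],\qquad
\partial_\gamma\mathbb EG_{ii}=-\sum_j\theta_j\mathbb E[G_{ij}\mathsf C_{ij}].
$$
Integrate $\mathbb EG_{ii}$ by parts in $\gamma$, and use $\pi_i=\theta_i\pi_i$. This gives
$$
\tfrac12\dot{\mathcal M}_\theta=\Gamma\sum_i\pi_i\mathbb EG_{ii}\Big|_{\gamma=\Gamma}+\int_0^\Gamma\gamma\sum_{i,j}\theta_i\theta_j(\pi_i-\pi_j)\mathbb E[\mathsf C_{ij}G_{ij}]\,d\gamma.
$$
By (4.1), $G_{ij}=(\mu-\lambda_i)\mathsf C_{ij}-\Phi_{ij}$. Symmetrising the terms containing $\mathsf C_{ij}^2$, we obtain
$$
\begin{aligned}
\tfrac12\dot{\mathcal M}_\theta={}&\Gamma\sum_i\mathbb E\big[\pi_i^2\mathsf C_{ii}-\pi_i\Phi_{ii}\big]\Big|_{\gamma=\Gamma}\\
&+\int_0^\Gamma\gamma\sum_{i,j}\theta_i\theta_j\,\mathbb E\Big[\tfrac12(\pi_i-\pi_j)(\lambda_j-\lambda_i)\mathsf C_{ij}^2-(\pi_i-\pi_j)\mathsf C_{ij}\Phi_{ij}\Big]d\gamma.
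\end{aligned}\tag{4.13}
$$

*The boundary term and low $i$.* Write $\psi(\gamma)=\operatorname{mmse}_{\gamma,\theta\gamma}(PF)$. By Cauchy–Schwarz, the first line is at least $-\frac14\Gamma\psi(\Gamma)$.

Since $(\pi_i-\pi_j)(\lambda_j-\lambda_i)\ge(\pi_i-\pi_j)^2$, the bracket in the second line is at least $-\frac12\Phi_{ij}^2$. By (4.5) and its analogue in $\beta$,
$$\sum_{i\text{ low}}\sum_j\theta_j\mathbb E\Phi_{ij}^2=-\psi'(\gamma).$$
The boundary term and the terms with $i$ low therefore contribute at least
$$-\tfrac14\Gamma\psi(\Gamma)+\tfrac12\int_0^\Gamma\gamma\psi'\,d\gamma\ge-\tfrac12\int_0^\Gamma\psi\,d\gamma.$$

*High $i$.* Here $\pi_i=0$. Only indices $j$ with $\lambda_j<\mu$ contribute, and for them $\lambda_i-\lambda_j\ge\lambda_i/2$. Put $c_j=\operatorname{Cov}(Qv,v_j)\in V$. This part of the double sum is at least
$$
\theta\sum_j\pi_j\,\mathbb E\Big[\tfrac14\|c_j\|^2+\big(c_j,\operatorname{Cov}(F,v_j)\big)\Big]. \tag{4.14}
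$$
With $\beta=\theta\gamma$, identity (4.7) reads
$$v\otimes v/q=\mathcal E_\beta+b\otimes Qv+\big((1-P_1)v\big)\otimes b-\hat q\,b\otimes b.$$
Both $b$ and $\hat q$ are $\mathcal F_{\gamma,\theta\gamma}$-measurable. Since $b$ is divergence-free, $(b\otimes c_j,\nabla c_j)=0$. Hence (4.8) gives
$$
\big|\big(c_j,\operatorname{Cov}(F,v_j)\big)\big|\le\tfrac18\|c_j\|^2+R\|c_j\|\,|\operatorname{Cov}(\mathcal E_\beta,v_j)|.
$$
The bracket in (4.14) is thus at least $-2R^2|\operatorname{Cov}(\mathcal E_\beta,v_j)|^2$. Since $\pi_j\le\mu$, the lemma follows. ∎

### 4.5. Proof of Proposition 4.1

Averaging over $\theta$ makes the high-mode error small. For $J\ge1$, put
$$\mathcal M=\frac1J\int_{e^{-J}}^1\mathcal M_\theta\,\frac{d\theta}\theta.$$
In the last term of Lemma 4.4, substitute $(\alpha,\beta)=(\gamma,\theta\gamma)$, so that $\gamma\,d\gamma\,d\theta=d\alpha\,d\beta$. For fixed $\beta$,
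$$
\int_\beta^\Gamma\sum_{j\text{ low}}\mathbb E|\operatorname{Cov}_{\alpha,\beta}(\mathcal E_\beta,v_j)|^2\,d\alpha\le\operatorname{mmse}_\beta(\mathcal E_\beta).
$$
This is (4.5) applied conditionally on $\mathcal F_{\beta/2}$. Indeed, under that conditioning $\mathcal E_\beta$ is a fixed function on $X$, and the later increments of $Y$ are observations of the same kind with a new prior.

In the first term of Lemma 4.4, use $\operatorname{mmse}_{\gamma,\theta\gamma}\le\operatorname{mmse}_{\theta\gamma}$. We obtain
$$
-\dot{\mathcal M}\le e^J\int_0^\Gamma\operatorname{mmse}_\beta(PF)\,d\beta+\frac{C\mu}J\int_0^\Gamma\operatorname{mmse}_\beta(\mathcal E_\beta)\,d\beta.
$$
By Lemma 4.3 and (4.3),
$$
\mathcal M(0)-\mathcal M(t_*)\le C\mu^3\Big(\frac1J+e^J\varepsilon+e^J\frac{\log\mu}\mu\Big). \tag{4.15}
$$

At the final time, $|v(t_*)|\le e^{-(L+1)\mu}=\Gamma^{-1/2}$. Hence $\mathcal M(t_*)\le\mu$.

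At time $0$, every difference $d$ of members satisfies
$$\sum_i\pi_id_i^2\ge\mu|d|^2-\|d\|^2\ge\tfrac\mu2|d|^2.$$
A covariance is half the second moment of the difference of two independent samples. Therefore, by (4.6),
$$
\mathcal M_\theta(0)\ge\frac\mu2\int_0^\Gamma\operatorname{mmse}_{\gamma,\theta\gamma}(v)\,d\gamma\ge\frac\mu2\int_0^\Gamma\operatorname{mmse}_\gamma(v)\,d\gamma=\mu I.
$$
Distinct members have $\Gamma|d|^2\ge e^{2\mu}$. Maximum likelihood therefore identifies the member from $\mathcal F_\Gamma$ with error probability at most $\#X\exp(-e^{2\mu}/8)$. Fano's inequality gives $I\ge\log\#X-1$.

The left side of (4.15) is thus at least $\frac12\eta\mu^3-2\mu$. Choose $J$ with $C/J\le\eta/8$, and then $\varepsilon$ with $Ce^J\varepsilon\le\eta/8$. For large $\mu$ we have a contradiction. ∎

## 5. Proof of Theorem A

It suffices to prove (3), since $\Sigma=\{0\}$ gives (1) and (2). The statement about the unit sphere then follows from Baire's theorem, because $\mathcal B$ is a cone.

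Fix $L\ge c_0+3$ so large that $(2\sqrt{\lambda_N}+1)^2\le LN$ for all $N$. Let $\varepsilon_n$ be given by Proposition 4.1 with parameters $n$, $n+2$ and $\eta=(2K_nL)^{-2}$. For positive integers $n,M$ and rational $t_0\in(0,n]$, put
$$
Z=\big\{a:\ (a,R)\in\mathcal D_n(t_0,M)\text{ and }T(a,R)\le t_0+\varepsilon_n\text{ for some }R\big\}.
$$
Each $Z$ is closed, because $T$ is lower semicontinuous and $R$ ranges over a compact interval. Since $\varepsilon_n$ does not depend on $t_0$ or $M$, the union of these countably many sets is $\mathcal B$.

Fix one such $Z$. The set $Z-\Sigma$ is closed. We show that it is null and has empty interior.

Let $E_N=\operatorname{span}(e_1,\dots,e_N)$ and $\delta=e^{-LN}$. For $z\in V$, consider a subset of $(Z-\Sigma)\cap(z+E_N)$ that is $2\delta$-separated in $H$. Write each of its points as $a-\sigma$, with $a\in Z$ and $\sigma\in\Sigma$, and choose a corresponding $R$.

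Sort the points into classes within which $\sigma$ varies by at most $\delta$ in both $H$ and $V$, and $R$ varies by at most $e^{-N^{3/2}}$. Since $\Sigma$ has finite box dimension, at most $e^{N^2}$ classes are needed for large $N$. Within a class,
$$
|a^1-a^2|\ge\delta,\qquad \|a^1-a^2\|\le(2\sqrt{\lambda_N}+1)|a^1-a^2|.
$$

Lemma 3.1 therefore applies with $\lambda=LN$. With $\mu=2K_nLN$, the differences of the corresponding solutions satisfy
$$\Lambda(w(t_0))\le\mu/2,\qquad |w(t_0)|\ge e^{-(n+1)\mu}.$$
Restart these solutions at $t_0$ and multiply them by $\sqrt{\lambda_1}/n$. For large $N$ they satisfy the hypotheses of Proposition 4.1. Each class thus has at most $e^{\eta\mu^2}=e^{N^2}$ members.

It follows that the slice is covered by $e^{2N^2}$ cubes of side $4\delta$. For large $N$, uniformly in $z$,
$$
\operatorname{vol}_N\big((Z-\Sigma)\cap(z+E_N)\big)\le4^Ne^{-(L-2)N^2}. \tag{5.1}
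$$

The central slice of a fixed ball in $V$ contains a cube of side $c/N$, whose volume is $e^{-O(N\log N)}$. So $Z-\Sigma$ has empty interior.

Finally, condition the random datum on $(g_j)_{j>N}$. The first $N$ coefficients have joint density at most $e^{c_0N^2}$. By (5.1),
$$\mathbb P(a\in Z-\Sigma)\le4^Ne^{-N^2}\longrightarrow0.\qquad∎$$

## 6. Proof of Theorem B

Constants now depend only on $\Omega$. By density, it suffices to prove (1.2) when $u$ is a finite sum of eigenfunctions, hence smooth up to the boundary. Put
$$k=\|u\|\ge\sqrt{\lambda_1},\qquad \mathcal N=k^2+k|f|,\qquad \omega=\operatorname{curl}u.$$
Write $Au=-\Delta u+\nabla p$, so that
$$-\Delta u-k^2u+\nabla p=f. \tag{6.1}$$

We use two classical estimates for a harmonic function $h$ that is smooth up to the boundary. With $d=\operatorname{dist}(\cdot,\partial\Omega)$, Green's formula for $h^2$ and the torsion function gives
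$$\int_\Omega d\,|\nabla h|^2\le C\int_{\partial\Omega}h^2. \tag{6.2}$$
Carleson's embedding theorem [C, H] states that, if a positive measure $\mathfrak m$ on $\Omega$ gives mass at most $Kr$ to every disc of radius $r$ centred on $\partial\Omega$, then
$$\int_\Omega h^2\,d\mathfrak m\le CK\int_{\partial\Omega}h^2. \tag{6.3}$$

**Step 1: reduction to a harmonic function.** Write $Au=\nabla^\perp g$, where $g$ is constant on each boundary component and zero on one of them. Put $h=\omega+g$. Since $\Delta u=\nabla^\perp\omega$, we have $\nabla^\perp h=\nabla p$. So $h$ is harmonic.

Use $u\cdot\nabla u=\omega u^\perp+\frac12\nabla(u\cdot u)$, then $\int g\,u\cdot\nabla g=0$, and finally $u^\perp\cdot u=0$. This gives
$$
(B(u,u),Au)=\int\omega\,u\cdot\nabla g=\int h\,u^\perp\cdot Au=\int h\,u^\perp\cdot f. \tag{6.4}
$$

Let $\mathcal H^2=\int_{\partial\Omega}\omega^2$, and let $\chi$ be the harmonic function with the boundary values of $g$. Since $\nabla^\perp\chi\in H$,
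$$0=\int\nabla p\cdot\nabla^\perp\chi=\int\nabla h\cdot\nabla\chi=\int_{\partial\Omega}\omega\,\partial_n\chi+|\nabla\chi|^2.$$
The function $\chi$ lies in a fixed finite-dimensional space on which $|\nabla\chi|$ is a norm. Hence $|\nabla\chi|\le C\mathcal H$, and
$$\int_{\partial\Omega}h^2\le C\mathcal H^2. \tag{6.5}$$
By (6.2), (6.5) and Hardy's inequality $|z/d|\le C|\nabla z|$,
$$
\int|\nabla p||z|\le C\mathcal H\,|z|^{1/2}|\nabla z|^{1/2}\qquad(z\in H^1_0). \tag{6.6}
$$

**Step 2: the boundary vorticity.** We use Rellich's multiplier method; compare [CS] for Stokes quasimodes. For a smooth vector field $\xi$, test (6.1) with $\mathcal Lu=\xi\cdot\nabla u+\frac12(\operatorname{div}\xi)u$. Since $\int u\cdot\mathcal Lu=0$ and $|\partial_nu|=|\omega|$ on the boundary,
$$
\int\sum_{i,j}\partial_i\xi_j\,\partial_iu\cdot\partial_ju-\frac12\int_{\partial\Omega}(\xi\cdot n)\omega^2
=\frac14\int(\Delta\operatorname{div}\xi)|u|^2+\int(f-\nabla p)\cdot\mathcal Lu. \tag{6.7}
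$$
The field
$$\xi\cdot\nabla u-u\cdot\nabla\xi+(\operatorname{div}\xi)u=\nabla^\perp(\xi_1u_2-\xi_2u_1)$$
is orthogonal to gradients. Therefore
$$\Big|\int\nabla p\cdot\mathcal Lu\Big|\le C\int|\nabla p||\nabla\xi||u|. \tag{6.8}$$
Choose a fixed $\xi$ equal to the outer normal on $\partial\Omega$. Then (6.6)–(6.8) give $\mathcal H^2\le C(\mathcal N+\mathcal Hk^{1/2})$, and so
$$\mathcal H^2\le C\mathcal N. \tag{6.9}$$

**Step 3: the Carleson condition.** We use Morawetz multipliers, in the spirit of [PV]. Fix $x_0\in\partial\Omega$ and let $\Omega_r=\Omega\cap\{|x-x_0|<r\}$. For a large constant $\kappa\ge1$, set
$$S=\sup_{r\ge\kappa/k}\frac1r\int_{\Omega_r}\big(|\nabla u|^2+k^2|u|^2\big)<\infty.$$
For $r\ge\kappa/k$, put $\phi=(r^2+|x-x_0|^2)^{1/2}$ and $\varrho=r^2\phi^{-3}$. Then
$$\nabla^2\phi\ge\varrho\,\mathrm{Id},\qquad |\nabla^j\phi|\le C_j\phi^{1-j},\qquad \varrho\le\phi^{-1},\qquad |\Delta\varrho|\le C\phi^{-3}.$$

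Summing over dyadic annuli gives $\int\phi^{-2}(|\nabla u|^2+k^2|u|^2)\le CS/r$. Together with (6.6) for $z=u/\phi$ and (6.9), this yields
$$
\int\frac{|u|^2}{\phi^3}\le\frac{CS}{\kappa^2},\qquad
\int\frac{|\nabla p||u|}\phi\le C\mathcal H\Big(\frac S{rk}\Big)^{1/2}\le C\sqrt{\mathcal NS}.
$$
Take $\xi=\nabla\phi$ in (6.7). Since $|\xi|_\infty\le1$ and $|\mathcal Lu|\le Ck$, we obtain
$$\int\varrho|\nabla u|^2\le C\big(\mathcal N+\sqrt{\mathcal NS}+\kappa^{-2}S\big).$$
Testing (6.1) with $\varrho u$ gives
$$k^2\int\varrho|u|^2=\int\varrho|\nabla u|^2-\frac12\int(\Delta\varrho)|u|^2+\int\varrho\,u\cdot(\nabla p-f),$$
so $k^2\int\varrho|u|^2$ obeys the same bound.

Since $\varrho\ge c/r$ on $\Omega_r$, we conclude that $S\le C(\mathcal N+\sqrt{\mathcal NS}+\kappa^{-2}S)$. Fixing $\kappa$ large gives $S\le C\mathcal N$. Hence
$$\int_{\Omega_r}|u|^2\le Cr\,\mathcal N/k^2 \tag{6.10}$$
for $r\ge\kappa/k$. For smaller $r$, (6.10) follows from the boundary Poincaré inequality:
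$$\int_{\Omega_r}|u|^2\le Cr^2\int_{\Omega_r}|\nabla u|^2\le Cr^2(\kappa/k)S.$$

**Step 4: conclusion.** Apply (6.3) to $d\mathfrak m=|u(x)|^2dx$. By (6.5), (6.9) and (6.10),
$$|hu|^2\le C\mathcal N^2/k^2=C(k+|f|)^2.$$
With (6.4), this proves (1.2).

For a solution of (1.1), we have $(f,u)=0$. If $\nu\ge2C_\Omega$, then
$$
\frac12\frac d{dt}\|u\|^2=-\nu|f|^2-(B(u,u),Au)\le-\frac\nu2|f|^2+C_\Omega\|u\||f|\le\frac{C_\Omega^2}{2\nu}\|u\|^2.
$$
Gronwall's inequality and the continuation criterion complete the proof. ∎
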